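# Certifying logarithmic entanglement growth in a many-body-localized system from occupation-number snapshots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logarithmic growth of entanglement separates many-body localization from Anderson localization. Quantum gas microscopes have probed it through a correlator of atom-number snapshots, whose relation to the entropy is numerical and limited to small entanglement. We prove an inequality that turns the same snapshots into a lower bound on the von Neumann entanglement entropy of any pure state. In a model of localized orbitals with random couplings, we prove that the disorder-averaged bound grows logarithmically in time and saturates at a volume law. In the same model, the mutual information of the snapshots stays bounded at all times, as does every single-basis bound on a Rényi entropy of index above one. For scrambled states, the snapshots certify asymptotically a fraction $1-\pi/4$ of the entropy and no more. Our inequality recovers at least half of this optimum.

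## Introduction

In a many-body-localized (MBL) system, particles stay in place while interactions slowly dephase distant regions. After a quench, the entanglement entropy grows as the logarithm of time [1, 2]. Local integrals of motion explain this behavior [3]. Their existence has recently been proved for certain spin chains, together with a logarithmic upper bound on the growth [4].

Lukin *et al.* [5] probed these dynamics in a Bose-Hubbard chain. They divided the entropy into a number part $S_\mathrm n$ and a configurational part $S_\mathrm c$. They measured $S_\mathrm n$ directly, and inferred the growth of $S_\mathrm c$ from a correlator $C$ of the snapshots. The relation $C\propto S_\mathrm c$ was checked numerically on six sites. It cannot extend to large entanglement, because $C\le2$.

More direct methods require twin copies or additional measurement bases [6, 7]. For a single basis, the known rigorous bounds are the number entropy [8], the classical mutual information [9], and bounds on the second Rényi entropy [10]. Filtered and fitted variants of the mutual information give estimates of the entropy [11]. It has been unclear whether snapshots alone can establish unbounded growth in an MBL system.

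In this work, we show that they can. We derive an entanglement witness that depends only on the snapshot distribution. We prove that it follows the logarithmic growth in an MBL model in which all of the above bounds saturate. Finally, we determine how much entanglement any single-basis method can certify in a scrambled state. Complete proofs are given in the Supplementary Information (SI).

## Measurement setting

We consider a pure state $\psi$ with fixed particle number on subsystems A and B. A snapshot returns the configurations $a$ and $b$ with probability $P(a,b)=|\psi(a,b)|^2$. The marginals are $p(a)$ and $p(b)$, and $I$ is the mutual information of $P$.

Let $p_n$ be the probability of finding $n$ particles in A. Let $\psi_n$ and $P_n$ be the normalized state and distribution in that sector. Then $S_\mathrm{vN}=S_\mathrm n+S_\mathrm c$, with $S_\mathrm n=-\sum_np_n\ln p_n$ and $S_\mathrm c=\sum_np_nS_\mathrm{vN}(\psi_n)$. The correlator of Ref. [5] is

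$$C=\sum_np_nC(P_n),\qquad C(P)=\sum_{a,b}|P(a,b)-p(a)p(b)|. \tag{1}$$

Any bound computed from $P$ must also hold for the sign-free state $\psi_+=\sqrt P$, which produces the same data. Its overlap with a product state is $F=\sum_{a,b}\sqrt{P(a,b)p(a)p(b)}$, and Jensen's inequality gives $F^2\ge e^{-I}$. Its Rényi entanglement entropies therefore obey

$$S_\alpha(\psi_+)\le\frac{\alpha}{\alpha-1}\,I\qquad(\alpha>1). \tag{2}$$

Grover and Fisher observed this collapse of the Rényi entropies for random positive states [12]. To go substantially beyond $I$, we must bound the von Neumann entropy directly.

## Entanglement from the speckle of the snapshot distribution

Dephasing imprints an interference pattern, or speckle, on $P$. The correlator $C$ measures the contrast of this pattern. The entanglement also shows up in its complexity, because a state with few Schmidt components cannot produce a pattern of high matrix rank.

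To quantify this, we choose any test function $g(a,b)\ge0$ that is positive wherever $P$ is, and define

$$G=\sum_{P(a,b)>0}\frac{P(a,b)}{g(a,b)},\qquad \eta=\|M\|,\qquad M_{ab}=\sqrt{p(a)}\,[g(a,b)-1]\sqrt{p(b)}. \tag{3}$$

Here $\|M\|$ is the largest singular value of $M$. A small $G$ means that $g$ follows the speckle. A small $\eta$ means that $g-1$ has no significant product component.

Our first result is that, for every pure state and every $\chi\ge1$, the sum $\Lambda_\chi$ of the $\chi$ largest eigenvalues of the reduced density matrix satisfies (SI)

$$\Lambda_\chi\le G+\chi\eta. \tag{4}$$

Consequently,

$$S_\mathrm{vN}\ \ge\ S_\mathrm w(P):=\sup_{g:\ G+\eta<1}\,(1-G-\eta)\ln\frac1\eta, \tag{5}$$

with $S_\mathrm w=0$ if no such test exists. The configurational entropy is thus at least $S_\mathrm w(P)-S_\mathrm n$, and also at least $\sum_np_nS_\mathrm w(P_n)$.

No knowledge of the Hamiltonian is needed. Minimizing $G$ under an upper limit on $\eta$ is a convex problem. The proof adapts the discrepancy method of communication complexity [13] and the variational form of the fidelity [14]. It is related to lower bounds on positive semidefinite rank [15], which constrain the dimension of a state rather than its entropy.

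One explicit test is $g=F^{-1}\sqrt{P(a,b)/p(a)p(b)}$. It gives $G=F^2\le1-C(P)^2/4$, so that for $\eta<1$

$$S_\mathrm{vN}\ge\left[\frac{C(P)^2}{4}-\eta\right]\ln\frac1\eta,\qquad \eta=\left\|\frac{\sqrt{P(a,b)}}{F}-\sqrt{p(a)p(b)}\right\|. \tag{6}$$

The correlator enters as a prefactor, and the logarithm can keep growing after the correlator has saturated.

## Logarithmic growth in the localized regime

We now study a chain of $2L$ sites, cut at its center, with at most $q-1$ bosons per site. We describe it by localized orbitals [3], with a circuit as the dressing transformation (cf. Ref. [16]):

$$\hat{\mathcal H}=V\hat{\mathcal H}_0V^\dagger,\qquad \hat{\mathcal H}_0=\sum_Xe^{-|X|/\xi}\,h_X(\hat n_X). \tag{7}$$

The sum runs over all intervals $X$. The couplings $h_X(z)$, one for each interval and each occupation pattern $z$ on it, are independent and uniform on $[-1,1]$. The unitary $V$ is a fixed circuit of number-conserving nearest-neighbor gates, of any finite depth $R\ge1$. We set $\hbar=1$.

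The system starts in a Fock state $\sigma$. In the diagonal ensemble, the orbital occupations $z$ and the site occupations $x$ have the joint law $\mu(z,x)=|\langle z|V^\dagger|\sigma\rangle|^2|\langle x|V|z\rangle|^2$. We assume that each orbital fluctuates and is correlated with its site:

$$\mathrm{Cov}_\mu(z_i,x_i)\ge\kappa>0\quad\text{for all }i. \tag{8}$$

For example, let $\sigma$ be the unit-filling Mott state, and let $V$ rotate $|1,1\rangle$ toward $|2,0\rangle$ by an angle $0<\vartheta<\pi/4$ in each double well. Then $\kappa=\frac14\sin^22\vartheta\cos2\vartheta$. The condition persists under small changes of the gates and under additional weak layers.

Our second result is the following (SI). There are constants $c,K>0$, depending only on $q,R,\xi,\kappa$, such that for all $L$ and all $t\ge1$

$$c\,\ell-K\ \le\ \mathbb E[S_\mathrm w-S_\mathrm n]\ \le\ \mathbb E[S_\mathrm c]\ \le\ K(1+\ell),\qquad \ell=\min(\ln t,L), \tag{9}$$

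whereas

$$S_\mathrm n\le K,\qquad \mathbb E[I]\le K. \tag{10}$$

Here $\mathbb E$ is the disorder average. The snapshots thus certify both the logarithmic growth and the final volume law, up to a constant factor. If only the single-site terms of $\hat{\mathcal H}_0$ are kept, as for Anderson localization, then $S_\mathrm w\le K$ at all times.

By Eqs. (2) and (10), none of the earlier single-basis bounds follows this growth. The correlator does not even approach its ceiling, since $\mathbb E[C]\le2\sqrt{1-e^{-K}}$.

## Volume law in scrambled states

Finally, we ask how much entanglement the data can reveal in principle. Let $S_\mathrm{min}(P)$ be the smallest entanglement entropy among all pure states with distribution $P$. This is the best possible single-basis bound.

We take a Haar-random state in a number sector of dimension $d\times d$, whose entropy is $\ln d-O(1)$. The mutual information tends to $1-\gamma\approx0.42$, with $\gamma$ Euler's constant, and $C$ tends to $2/e$. Our third result is that, in probability as $d\to\infty$ (SI),

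$$S_\mathrm{min}=\left(1-\frac\pi4+o(1)\right)\ln d,\qquad S_\mathrm w\ge\frac12\left(1-\frac\pi4-o(1)\right)\ln d. \tag{11}$$

The upper bound on $S_\mathrm{min}$ is the complex version of a calculation in Ref. [12]. The lower bound shows that no choice of phases does better than the sign-free one.

## Conclusion

Equation (5) replaces a numerically calibrated proxy by a rigorous bound that uses the same measurements. In the model (7), it grows without limit where the previous bounds stay constant. It also tolerates finite statistics and limited impurity (SI).

Three limitations remain. First, Eq. (5) applies to the Bose-Hubbard chain itself, but we have proved the growth law only for the model (7), whose orbitals have finite range. Second, the constants in Eq. (9) are not optimized, and we have not evaluated the witness on experimental or numerical data. Third, learning $g$ from data generally requires resolving $P$, as does measuring $C$, so the cost grows exponentially with system size. Extending the growth law to exponentially decaying orbitals and closing the factor of two in Eq. (11) are natural next steps.

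# Supplementary Information

## Proof of the witness inequality

Write $\psi=\sum_k\sqrt{\lambda_k}\,u_k\otimes v_k$ with $\lambda_1\ge\lambda_2\ge\dots>0$. We may take $\chi$ to be at most the Schmidt rank, and discard configurations with vanishing marginal.

Let $\psi_\chi$ be the sum of the first $\chi$ terms, so that $\langle\psi_\chi|\psi\rangle=\|\psi_\chi\|^2=\Lambda_\chi$. The Cauchy-Schwarz inequality gives

$$\Lambda_\chi^2\le\Big(\sum_{a,b}|\psi_\chi|\sqrt P\Big)^2\le G\Big(\Lambda_\chi+\sum_{a,b}|\psi_\chi|^2(g-1)\Big). \tag{S1}$$

Define $\alpha_{kl}(a)=(\lambda_k\lambda_l)^{1/4}u_k(a)\overline{u_l(a)}/\sqrt{p(a)}$, and define $\beta_{kl}(b)$ from the $v_k$ in the same way. The last sum in Eq. (S1) equals $\sum_{k,l\le\chi}\alpha_{kl}^TM\beta_{kl}$. Since $p(a)=\sum_k\lambda_k|u_k(a)|^2$, Cauchy-Schwarz yields

$$\sum_{k,l\le\chi}\|\alpha_{kl}\|^2=\sum_a\frac{\big(\sum_{k\le\chi}\sqrt{\lambda_k}\,|u_k(a)|^2\big)^2}{p(a)}\le\sum_a\sum_{k\le\chi}|u_k(a)|^2=\chi.$$

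The same bound holds for $\beta$. Hence $\Lambda_\chi^2\le G(\Lambda_\chi+\chi\eta)$. If $\Lambda_\chi>G$, dividing by $\Lambda_\chi$ proves Eq. (4). Otherwise Eq. (4) is trivial.

Now suppose $G+\eta<1$. Then $\eta>0$, since $\eta=0$ forces $G=1$. By Eq. (4), the spectrum is majorized by the probability vector $(G+\eta,\eta,\dots,\eta,\eta')$ with $\eta'\le\eta$. The entries after the first have total weight $1-G-\eta$, and each is at most $\eta$. Schur concavity of the entropy then gives Eq. (5).

## Dynamics in the localized regime

We label the sites $-L+1,\dots,L$, with A the sites $i\le0$. Intervals are understood to be intersected with the chain. The constants $c,K>0$ depend only on $q,R,\xi,\kappa$ and may change from line to line.

The state is $\psi=VD\varphi$, with $D=e^{-i\hat{\mathcal H}_0t}$ and $\varphi=V^\dagger\sigma$. We write $\Pi_z$ for the projector onto a pattern $z$ on a given set of sites. We also set $\mathcal N=[-R,R]$ and $r_0=\lceil2\xi\ln t\rceil$.

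### Locality and upper bounds

Let $V_A\otimes V_B$ be the circuit with the gates across the cut deleted. Then $V=(V_A\otimes V_B)V_0$, with $V_0$ supported on $[-R+1,R]$. Factor $D=D_\mathcal ND_AD_B$, where $D_\mathcal N$ contains the intervals that meet $\mathcal N$. With $\varphi_A\otimes\varphi_B=(V_A\otimes V_B)^\dagger\sigma$, we have

$$\psi=(V_AD_A\otimes V_BD_B)\,V_0D_\mathcal NV_0^\dagger\,(\varphi_A\otimes\varphi_B). \tag{S2}$$

Only $V_0$ and $V_0^\dagger$ change the particle number in A, each by at most $qR$. Thus $S_\mathrm n\le\ln(4qR+1)$.

Let $\psi^{(r)}$ be the state obtained by keeping only intervals of length at most $r$ in $D_\mathcal N$. Operators on $j$ sites, applied to a fixed vector, span at most $q^{2j}$ dimensions. Hence $\psi^{(r)}$ and $\psi^{(r+1)}$ lie in a common product of two subspaces of dimension at most $d_r=q^{2(r+R+1)}$. For $r\ge r_0$, their distance is at most

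$$\epsilon_r=t(r+2R+1)e^{-(r+1)/\xi}\le(r+2R+1)e^{-r/2\xi}.$$

For all density matrices on this product space, the reduced entropy and $I$ lie in $[0,\ln d_r]$. For $I$ this is the Holevo bound. Both are affine under the mixing of two states, up to twice the binary entropy of the weights.

The Alicki-Fannes-Winter argument [17] therefore bounds their change between $\psi^{(r)}$ and $\psi^{(r+1)}$ by $K(\epsilon_r\ln d_r+\sqrt{\epsilon_r})$. Summing over $r\ge r_0$ gives

$$S_\mathrm{vN}\le K(1+\ln t),\qquad I(\psi)\le I(\psi^{(r_0)})+K. \tag{S3}$$

These bounds hold for arbitrary values of the couplings of length at most $r_0$. Together with $S_\mathrm{vN}\le L\ln q$, they prove the last inequality in Eq. (9). The upper bound on the entropy is of a known type [4].

If only single-site terms are present, then $\psi=\psi^{(1)}$ has bounded Schmidt rank. Also, since $I\le S_\mathrm{vN}$ and $S_\mathrm w\ge0$, we may assume from now on that $t$ exceeds a large constant.

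### Dephased windows

Set

$$m_0=\left\lfloor\frac{\ln t}{4(\ln q+1/\xi)}\right\rfloor,\qquad m=\min(m_0,L).$$

Partition $Y=[-r_0-R,\,r_0+R]$ into $k$ intervals of length at most $2m_0\le r_0$, which we call windows. One of them is the core $X_0=[-m+1,m]$. We can choose $k\le K$.

For a window $X$, each phase $te^{-|X|/\xi}h_X(z)$, taken modulo $2\pi$, is within total variation distance $\pi e^{2m_0/\xi}/t$ of the uniform distribution. There are at most $kq^{2m_0}$ such phases, so the total error is at most $Kt^{-1/2}$.

By Eq. (S3), replacing them with independent uniform phases changes $\mathbb E[S_\mathrm w]$ and $\mathbb E[I]$ by at most $K$. We make this replacement from here on.

### Phase averages

Let $Z=\sum_je^{i\theta_j}v_j$ and $Z'=\sum_je^{i\theta_j}v'_j$, with independent uniform phases and Hilbert-space coefficients. For positive integers $\nu$,

$$\mathbb E\|Z\|^{2\nu}\le\nu!\,(\mathbb E\|Z\|^2)^\nu,\qquad \mathbb E\big[\|Z\|^2\|Z'\|^2\big]\ge\tfrac12\,\mathbb E\|Z\|^2\,\mathbb E\|Z'\|^2. \tag{S4}$$

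The first inequality follows for scalars from the multinomial expansion, and for vectors from Minkowski's inequality. For the second, let $\Gamma,\Gamma'$ be the Gram matrices of the coefficients. Orthogonality of the monomials $e^{i(\theta_j+\theta_l)}$ gives

$$\mathbb E\|Z\otimes Z'\|^2\ge\tfrac14\sum_{j,l}\|v_j\otimes v'_l+v_l\otimes v'_j\|^2=\tfrac12\big(\mathrm{Tr}\,\Gamma\,\mathrm{Tr}\,\Gamma'+\mathrm{Tr}\,\Gamma\Gamma'\big),$$

and the last trace is non-negative.

Suppose next that the scalars $Z,Z'$ are linear in each of $k$ independent families of phases. Averaging one family at a time gives Eq. (S4) with constants $(\nu!)^k$ and $2^{-k}$. Hölder's inequality in the form $\mathbb E\,U\ge(\mathbb E\,U^2)^{3/2}(\mathbb E\,U^4)^{-1/2}$, applied to $U=|ZZ'|$, then yields

$$\mathbb E|ZZ'|\ge14^{-k}\big(\mathbb E|Z|^2\,\mathbb E|Z'|^2\big)^{1/2}. \tag{S5}$$

For a single family, the same Hölder inequality gives $\mathbb E|Z|\ge(\mathbb E|Z|^2/2)^{1/2}$.

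### Contrast of the speckle

For the lower bound in Eq. (9), we may assume that $m$ exceeds a large constant. In particular, $\mathcal N\subset X_0$. Separating the phases $\theta_z$ of the core, we write

$$\psi=\sum_ze^{i\theta_z}\psi_z,\qquad \psi_z=VD'\Pi_z\varphi,$$

where $z$ runs over patterns on $X_0$ and $D'$ contains all other terms. We write $x=(a,b)$ and define the contrast

$$\Delta=\sum_x\mathrm{Var}_\theta|\psi(x)|=1-\sum_x\big(\mathbb E_\theta|\psi(x)|\big)^2.$$

We show in three steps that $\mathbb E[\Delta]\ge c$.

*A local coherence.* Let $o$ project onto $x_0=\sigma_0$. The operator $\tilde o=V^\dagger oV$ acts on $\mathcal N$, which has $n_0=q^{2R+1}$ patterns, and $\langle\varphi|\tilde o|\varphi\rangle=1$. The diagonal part of $\tilde o$ contributes $\mu(x_0=\sigma_0)$ to this expectation.

Equation (8) gives $\kappa\le q^2\mu(x_0\ne\sigma_0)$. Hence there are patterns $y\ne y'$ on $\mathcal N$ with

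$$\big|\tilde o_{yy'}\,\langle\varphi|\big(|y\rangle\langle y'|\big)|\varphi\rangle\big|\ge\kappa_1:=\frac{\kappa}{q^2n_0^2}. \tag{S6}$$

*Reduction to an overlap.* Let $\psi^y=VD\Pi_y\varphi$. For fixed $D'$ and $x$, the amplitudes $\psi^y(x)$ for different patterns on $\mathcal N$ are independent and rotation invariant, and they sum to $\psi(x)$.

Condition on their moduli $\rho_1\ge\rho_2\ge\cdots$. The variance of $|\psi(x)|^2$ is then $\sum_{j\ne l}\rho_j^2\rho_l^2\ge2\rho_1^2\rho_2^2$, while $|\psi(x)|\le n_0\rho_1$. The conditional variance of $|\psi(x)|$ is therefore at least $\rho_2^2/2n_0^2$.

For the pair in Eq. (S6), we have $\rho_2\ge\min(|\psi^y(x)|,|\psi^{y'}(x)|)$ and $\|\psi^y\|^2+\|\psi^{y'}\|^2\le1$. Cauchy-Schwarz thus gives

$$\mathbb E[\Delta]\ge\frac{\Omega^2}{2n_0^2},\qquad \Omega=\mathbb E\sum_x|\psi^y(x)|\,|\psi^{y'}(x)|. \tag{S7}$$

*Bounding the overlap.* Let $D''$ be the evolution without the $k$ window terms. For patterns $w$ on $Y\setminus\mathcal N$, set $\psi_{yw}=VD''\Pi_{yw}\varphi$. The amplitude $\psi^y(x)$ is linear in the phases of each window, and its mean square over these phases is $\sum_w|\psi_{yw}(x)|^2$. Equation (S5) and Cauchy-Schwarz give

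$$\Omega\ge14^{-k}\,\mathbb E\sum_{w,x}|\psi_{yw}(x)|\,|\psi_{y'w}(x)|\ge14^{-k}\,\mathbb E\sum_w\big|\langle\psi_{yw}|o|\psi_{y'w}\rangle\big|.$$

Each matrix element equals $\tilde o_{yy'}\langle\varphi|\Pi_{yw}D''^\dagger(|y\rangle\langle y'|)D''\Pi_{y'w}|\varphi\rangle$. The terms of $D''$ inside $Y$ contribute only an overall phase. The terms that do not meet $\mathcal N$ cancel. The remaining terms are longer than $r_0$, and their product differs from the identity by at most

$$\delta_t=t\sum_{r>r_0}(r+2R)e^{-r/\xi}\le K\,\frac{\ln t}{t}.$$

Since $\sum_w\|\Pi_{yw}\varphi\|\|\Pi_{y'w}\varphi\|\le1$, Eq. (S6) implies $\Omega\ge14^{-k}(\kappa_1-2\delta_t)$. With Eq. (S7), this proves $\mathbb E[\Delta]\ge c$.

### A test function without product structure

We now fix $D'$ and average only over the core phases. Let $\omega(z,x)=|\psi_z(x)|^2$ and $\bar P(x)=\sum_z\omega(z,x)=\mathbb E_\theta P(x)$. The marginals of $\bar P$ are $\bar p(a)$ and $\bar p(b)$.

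*Matching patterns to outcomes.* Choose $s=\lceil(m-R)/(4R+1)\rceil$ sites of A, spaced by $4R+1$, whose $R$-neighborhoods lie in the core. For any function $\mathcal F$ of their occupations, $V^\dagger\mathcal FV$ acts within the core. Hence

$$\langle\psi_z|\mathcal F|\psi_z\rangle=\langle z|V^\dagger\mathcal FV|z\rangle\,\|\Pi_z\varphi\|^2.$$

The pairs $(z_i,x_i)$ on these sites therefore have the same joint law under $\omega$ and under $\mu$. They are mutually independent. Indeed, the mean of a product of functions of these pairs is the expectation, in the product state $\sigma$, of operators on the disjoint intervals $[i-2R,i+2R]$.

We say that $z$ *matches* $a$ if

$$\sum_i(z_i-\bar z_i)(a_i-\bar x_i)\ge\kappa s/2,$$

where the sum runs over the chosen sites and bars denote means under $\mu$. Under $\omega$, the left side has mean at least $\kappa s$. For fixed $z$ and $a\sim\bar p$, it has mean zero. Hoeffding's inequality gives, with $\varepsilon=\exp(-\kappa^2s/8q^4)$,

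$$\omega(z\text{ does not match }a)\le\varepsilon,\qquad \sum_{a:\ z\text{ matches }a}\bar p(a)\le\varepsilon\quad\text{for every }z. \tag{S8}$$

We define matching with $b$ in the same way, using $s$ sites of B.

Call $x=(a,b)$ *good* if $\bar P(x)>0$ and the patterns that fail to match $a$ or $b$ carry at most a fraction $\sqrt\varepsilon$ of $\bar P(x)$. By Markov's inequality, the other outcomes have total weight at most $2\sqrt\varepsilon$.

We choose $g(x)=|\psi(x)|/\mathbb E_\theta|\psi(x)|$ for good $x$, and $g(x)=1$ otherwise. Then

$$\mathbb E_\theta[G]\le1-\Delta+2\sqrt\varepsilon. \tag{S9}$$

The variables $f(x)=g(x)-1$ have mean zero. By Eq. (S4), their moments of each fixed order are uniformly bounded.

*The operator norm.* Let $\bar M_{ab}=\sqrt{\bar p(a)}\,f(a,b)\sqrt{\bar p(b)}$. Then

$$\|\bar M\|^4\le\sum_{a,a',b,b'}\bar p(a)\bar p(a')\bar p(b)\bar p(b')\,f(a,b)f(a,b')f(a',b')f(a',b).$$

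Only terms with four good outcomes contribute. For such a term, let $\mathcal Z$ be the set of patterns that match neither $a'$ nor $b'$.

Each of the last three outcomes contains $a'$ or $b'$, so it receives at most a fraction $\sqrt\varepsilon$ of its weight from $\mathcal Z$. The first outcome receives some fraction $\delta$ of its weight from outside $\mathcal Z$. By Eq. (S8), the average of $\delta$ over $a'$ and $b'$ is at most $2\varepsilon$.

In the first factor, restrict the sum $\psi(x)=\sum_ze^{i\theta_z}\psi_z(x)$ to $\mathcal Z$. In the other three factors, restrict it to the complement. Keep the denominators, and subtract the new mean from each factor. The modified first factor is independent of the other three, so the modified product has mean zero.

By Eq. (S4), dropping a fraction $\delta$ of the weight changes a factor by at most $K\sqrt\delta$ in $L^4$. Hölder's inequality bounds the mean of the original product by $K(\sqrt\delta+\varepsilon^{1/4})$. Averaging over the outcomes gives

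$$\mathbb E_\theta\|\bar M\|^4\le K\varepsilon^{1/4}.$$

*Restoring the true marginals.* The ratios $\tau_a=p(a)/\bar p(a)$ and $\tau_b=p(b)/\bar p(b)$ have $\nu$-th moments at most $\nu!$, by Eq. (S4). We have $M_{ab}=\sqrt{\tau_a}\,\bar M_{ab}\sqrt{\tau_b}$.

The block of $M$ with $\tau_a,\tau_b\le u$ has norm at most $u\|\bar M\|$. The remainder has squared Hilbert-Schmidt norm at most

$$\frac1u\sum_{a,b}\bar p(a)\bar p(b)\,\tau_a\tau_b(\tau_a+\tau_b)\,f(a,b)^2,$$

whose mean is at most $K/u$. Choosing $u=\varepsilon^{-1/24}$ gives $\mathbb E_\theta[\eta]\le K\varepsilon^{1/48}$.

*The lower bound.* Set $\eta_0=\varepsilon^{1/96}$. By Markov's inequality, $\eta>\eta_0$ has probability at most $K\eta_0$. Since $S_\mathrm w\ge0$, Eq. (5) implies

$$S_\mathrm w\ge\big(1-G-\eta_0-\mathbf 1[\eta>\eta_0]\big)\ln(1/\eta_0).$$

Taking the full average and using Eq. (S9),

$$\mathbb E[S_\mathrm w]\ge\big(\mathbb E[\Delta]-K\eta_0\big)\frac{\kappa^2s}{768\,q^4}\ge c\,m-K.$$

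Together with $S_\mathrm n\le K$, this proves the first inequality in Eq. (9). The second follows from Eq. (5). Our test function depends on the couplings, but $S_\mathrm w$ is a supremum over tests and depends only on $P$.

### Saturation of the mutual information

Here $L$ is arbitrary. By Eq. (S3), it suffices to treat the distribution $P'$ of $\psi^{(r_0)}$. Let $\bar P'$ be its average over all window phases.

For each pattern $w$ on $Y$, the truncated $D_\mathcal N$ acts as a scalar on the range of $\Pi_w=\Pi_{w_A}\otimes\Pi_{w_B}$. Hence

$$\bar P'(x)=\sum_w\big|\langle x|(V_A\otimes V_B)V_0\,(D_A\Pi_{w_A}\otimes D_B\Pi_{w_B})\,V_0^\dagger|\varphi_A\otimes\varphi_B\rangle\big|^2,$$

where the window phases can be omitted from $D_A$ and $D_B$.

Expanding in matrix units on A writes $V_0$ as a sum of $n_1=q^{2R}$ tensor products of contractions. We expand both $V_0$ and $V_0^\dagger$ and apply Cauchy-Schwarz. This gives $\bar P'\le n_1^4Q$, where $Q$ is a uniform mixture of $n_1^2$ product distributions.

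Let $D_\mathrm{KL}$ denote relative entropy. Attach to each outcome a component label $j$, drawn from its conditional law under $Q$. The chain rule gives

$$I(P')\le H(j)+I(a:b\,|\,j)\le\ln n_1^2+D_\mathrm{KL}(P'\|Q)\le\ln n_1^6+D_\mathrm{KL}(P'\|\bar P').$$

Averaging over the window phases, Jensen's inequality and the $k$-fold form of Eq. (S4) yield

$$\mathbb E\,D_\mathrm{KL}(P'\|\bar P')\le\ln\sum_x\frac{\mathbb E[P'(x)^2]}{\bar P'(x)}\le k\ln2.$$

This proves Eq. (10).

In each number sector, $C(P_n)\le2\sqrt{1-F_n^2}\le2\sqrt{1-e^{-I_n}}$. Moreover, $\sum_np_nI_n=I-S_\mathrm n\le I$. Concavity then gives the stated bound on $\mathbb E[C]$.

## Scrambled states

Write $\psi(a,b)=Z_{ab}/\|Z\|_2$, with independent standard complex Gaussians $Z_{ab}$ and $\|\cdot\|_2$ the Hilbert-Schmidt norm. With probability tending to one, $\|Z\|_2=(1+o(1))d$ and all marginals equal $(1+o(1))/d$. The law of large numbers gives

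$$I\to\mathbb E\big[|Z_{11}|^2\ln|Z_{11}|^2\big]=1-\gamma,\qquad C\to\mathbb E\big||Z_{11}|^2-1\big|=2/e.$$

The first limit is the known subentropy value [18].

*The witness.* The test $g=2|Z_{ab}|/\sqrt\pi$ gives $G\to\pi/4$. The matrix $g-1$ has independent, centered, sub-Gaussian entries, so its norm is $O(\sqrt d)$ with high probability [19]. Thus $\eta=O(d^{-1/2})$, which proves the bound on $S_\mathrm w$ in Eq. (11).

*Upper bound on $S_\mathrm{min}$.* The squared overlap of $\psi_+$ with the uniform product state tends to $\pi/4$. Its entropy is therefore at most $\ln2+(1-\pi/4+o(1))\ln d$.

*Lower bound on $S_\mathrm{min}$.* Fix a small $\delta>0$. For a matrix $\Phi$ with $\|\Phi\|_2\le1$, define

$$T(\Phi)=\frac1d\sum_{a,b}|\Phi_{ab}||Z_{ab}|.$$

Its mean is at most $\sqrt\pi/2$, and it is $1/d$-Lipschitz in $Z$. By Gaussian concentration [19], it exceeds $\sqrt\pi/2+\delta$ with probability at most $e^{-\delta^2d^2}$.

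A unit matrix of rank at most $\chi$ is the product of a $d\times\chi$ isometry and a $\chi\times d$ unit matrix. Discretizing both factors gives a $\delta$-net of at most $(6/\delta)^{4\chi d}$ matrices of norm at most one. We take $\chi=\lfloor\delta^2d/(8\ln(6/\delta))\rfloor$.

A union bound, together with the Lipschitz continuity of $T$ in $\Phi$, shows that with probability tending to one

$$T(\Phi)\le\frac{\sqrt\pi}{2}+3\delta\quad\text{for all unit }\Phi\text{ of rank at most }\chi.$$

Now let $\psi'$ be any state with distribution $P$. Then $\sqrt{\Lambda_\chi(\psi')}=\max_\Phi|\langle\Phi|\psi'\rangle|\le\sqrt\pi/2+4\delta$, where the maximum is over the same set. All eigenvalues beyond the first $\chi$ are at most $1/\chi$, so

$$S_\mathrm{vN}(\psi')\ge\Big[1-\big(\sqrt\pi/2+4\delta\big)^2\Big]\ln\chi.$$

Letting $d\to\infty$ and then $\delta\to0$ completes the proof of Eq. (11).

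## Finite statistics and impure states

Replacing $g$ by $(1+g)/2$ halves $\eta$ and leaves at least half of $1-G$, because $2/(1+g)\le(1+1/g)/2$. We may therefore work with $g\ge1/2$.

Choose such a test from earlier data or from a simulation, and then take $N_\mathrm s$ fresh snapshots. Let hats denote sample averages, and let $d_\mathrm{tot}$ be the number of configurations of A plus that of B. The Hoeffding and Chernoff bounds give, with probability at least $1-\delta$,

$$G\le\hat G+\sqrt{\frac{2\ln(2/\delta)}{N_\mathrm s}},\qquad p(a)\le2\hat p(a)+\frac{8\ln(2d_\mathrm{tot}/\delta)}{N_\mathrm s},$$

simultaneously for all $a$, and likewise for all $b$. Since $\eta$ is non-decreasing in every marginal weight, inserting these upper limits in Eqs. (4) and (5) yields a valid confidence bound. A poor choice of $g$ can weaken the bound but cannot invalidate it.

Some information about purity is indispensable, here as in Ref. [5], because the separable state $\sum_xP(x)|x\rangle\langle x|$ produces the same snapshots. Suppose the true state $\rho$ has largest eigenvalue $\lambda\ge\mathrm{Tr}\,\rho^2$, with eigenvector $\psi$. Then $|\psi(x)|^2\le P(x)/\lambda$, so Eqs. (4) and (5) hold for $\psi$ with $G/\lambda$ and $\eta/\lambda$ in place of $G$ and $\eta$.

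Any state of Schmidt number at most $\chi$ has fidelity at most $\Lambda_\chi(\psi)$ with $\psi$ [20]. The mixed state $\rho$ therefore has Schmidt number greater than $\chi$ whenever $\lambda^2>G+\chi\eta$.
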